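\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TPsi}{\bm{\Psi}}
\newcommand{\TPhi}{\bm{\Phi}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kapcr}{\kappa_{\mathrm{cr}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\begin{document}

\title[An Elementary Proof of Collapse in Hartree Theory]{An Elementary Proof of the Collapse of \\ White Dwarfs in Hartree Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fr\"ohlich and Lenzmann proved that spherically symmetric solutions of the pseudo-relativistic Hartree equations with negative energy blow up in finite time. Their argument rests on Calder\'on's commutator theorem. We give a proof that uses no singular integral theory. Adding the positive term $\frac{\kappa}{2}\iint \max(|x|,|y|)\rho(x)\rho(y)$ to the relativistic variance cancels the singular part of its time derivative, and Hardy's inequality bounds the rest. The proof needs only one moment of the data and yields an explicit bound on the time of collapse. We also derive the Chandrasekhar mass concentration estimate in a few lines, without compactness.
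\end{abstract}

\maketitle

\section{Introduction and Description of the Problem}

A white dwarf is held up against its own gravity by the kinetic energy of its electrons. Once the electrons are relativistic, the kinetic and gravitational energies scale alike under compression, and above a critical mass gravity prevails \cite{Chandrasekhar}. Fr\"ohlich and Lenzmann \cite[Theorem 3]{FL} turned this picture into a theorem about dynamics: in the pseudo-relativistic Hartree model, a spherically symmetric star of negative energy collapses in finite time. The purpose of this note is to prove their theorem by elementary means.

\subsection{Heuristic Discussion}
The idea is easiest to see for classical particles; this subsection serves only as motivation. Consider a spherical cloud of particles with positions $x_i$, momenta $p_i$ and total energy $E$. Put $r_i=|x_i|$, and let $\mu(r)$ count the particles inside radius $r$, so that the inward force at that radius is $\kappa\mu(r)/r^2$. Then
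\[
\frac{\dd}{\dd t}\sum_i x_i\cdot p_i\leq E,\qquad
\frac{\dd}{\dd t}\sum_i r_i^2\sqrt{p_i^2+m^2}=2\sum_i x_i\cdot p_i-\kappa\sum_i\mu(r_i)\,\dot r_i .
\]
The last sum is bounded because $|\dot r_i|\leq1$. If $E<0$, a positive quantity would therefore become negative in finite time. This is the argument of Glassey and Schaeffer \cite{GS}, a relativistic version of Glassey's variance argument \cite{Glassey}.

In quantum theory, bounding the last sum is the hard step. However, there is no need to bound it, since it is a total derivative:
\[
\sum_i\mu(r_i)\,\dot r_i=\sum_{r_j<r_i}\dot r_i=\frac{\dd}{\dd t}\,\frac12\sum_{i,j}\max(r_i,r_j).
\]
Moving it to the left-hand side adds a \emph{positive} term to the variance. We shall make the same move for wave functions, where only a harmless quantum correction is left over.

\subsection{Hartree Equations and Conserved Quantities}
Fix $m\geq0$, $\kappa>0$ and an integer $N\geq1$. We regard $N$ orbitals as one function $\TPsi=(\psi_1,\dots,\psi_N)$ from $\RR^3$ to $\CC^N$, with density $\rho=|\TPsi|^2$. The Hartree equations are
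\begin{equation}\label{eq:H}\tag{H}
i\partial_t\TPsi=(\omega+V)\TPsi,\qquad \omega=\sqrt{-\Delta+m^2},\qquad V=-\frac{\kappa}{|x|}\ast\rho ,
\end{equation}
with $\TPsi(0)=\TPhi=(\phi_1,\dots,\phi_N)$. The particle number and the energy are
\[
\Nn(\TPsi)=\int\rho\,\dd x,\qquad
\En(\TPsi)=\langle\TPsi,\omega\TPsi\rangle-\frac{\kappa}{2}D(\rho),\qquad
D(\rho)=\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\dd x\,\dd y .
\]
Following \cite[Remark 4 after Theorem 3]{FL}, we call $\TPhi$ \emph{spherically symmetric} if for each $R\in SO(3)$ there is a matrix $U_R\in U(N)$ with $\TPhi(Rx)=U_R\TPhi(x)$. The individual orbitals need not be radial.

\subsection{Earlier Work}
The proof in \cite{FL} adapts the same authors' argument for boson stars \cite{FLboson}. It uses the variance $\sum_j\langle x_j\TPsi,\omega x_j\TPsi\rangle$, and it controls the analogue of the last sum above by applying Calder\'on's theorem \cite{Calderon,Stein},
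\begin{equation}\label{eq:Calderon}
\big\|[\omega,f]\big\|_{L^2\to L^2}\leq C\|\nabla f\|_{L^\infty},
\end{equation}
to $f=|x|^2V$.\footnote{Appendix B of the arXiv version of \cite{FLboson} also proposes a short resolvent proof of \eqref{eq:Calderon}. Its main estimate leaves an $L^2$-norm outside an integral over the resolvent parameter, where the triangle inequality puts it inside. With the norm inside, the integral is not bounded by a multiple of the $L^2$-norm of the test function. That argument therefore does not replace Calder\'on's theorem.} The extensions to Hartree-Fock theory in \cite{HS,HLLS} follow the same scheme. The extension to other dimensions and dispersion laws in \cite{CHKL} bounds the corresponding commutator, for orders below two, by the $T(1)$ theorem.

We keep the variance and the dilation inequality of \cite{FLboson,FL}. The new ingredients are the added term in \eqref{eq:M} and the pointwise bound \eqref{eq:Gbound}, which we have not found in the literature. Together they remove \eqref{eq:Calderon} from the proof. The propagation of $H^2$-regularity and of $|x|^2\TPsi\in L^2$, used in \cite{FLboson,FL}, is not needed either.

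\subsection{Notation and Standard Facts}
Integrals are over $\RR^3$ unless indicated otherwise. The scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\RR^3;\CC^N)$ is linear in its second argument, and $\|\cdot\|$ is its norm. We write $p=-i\nabla$ and $v=p/\omega$, so that $[x_j,\omega]=iv_j$ and $|v|\leq1$. We use the inequalities of Hardy and Kato (see \cite{Herbst}),
\[
\int\frac{|u(x)|^2}{|x-y|^2}\,\dd x\leq4\|\nabla u\|^2,\qquad
\int\frac{|u(x)|^2}{|x-y|}\,\dd x\leq\frac{\pi}{2}\langle u,|p|u\rangle\qquad(y\in\RR^3),
\]
and Newton's theorem \cite[Theorem 9.7]{LL}: if $\rho\geq0$ is radial, then
\[
\int\frac{\rho(z)}{|x-z|}\,\dd z=\int\frac{\rho(z)}{\max(|x|,|z|)}\,\dd z .
\]

\section{Main Results}

\subsection{Initial-Value Problem}
We work in the Hilbert space
\[
X=\{u\in H^1(\RR^3;\CC^N): x_ju\in H^1\text{ for }j=1,2,3\},
\]
which contains $C_c^\infty$. The local theory is standard \cite{Lenzmann,FL}. We include a proof of what we need so that the note is self-contained.

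\begin{theorem}[{\bf Local solutions}]\label{th:lwp}
For $\TPhi\in X$, equation \eqref{eq:H} has a unique maximal solution $\TPsi\in C^0([0,T);H^{1/2})$. If $T<\infty$, then $\|\TPsi(t)\|_{H^{1/2}}\to\infty$ as $t\to T-$. Moreover,
\begin{equation}\label{eq:reg}
\TPsi,\ x_j\TPsi\in C^0([0,T);H^1)\cap C^1([0,T);L^2),
\end{equation}
and $\Nn$, $\En$ and all $\langle\psi_k,\psi_l\rangle$ are conserved. If $\TPhi$ is spherically symmetric, then $\rho(t)$ is radial for $0\leq t<T$.
\end{theorem}

\subsection{Finite-Time Blow-Up}
Along a solution we define
\begin{align}
a(t)&=\re\sum_{j=1}^3\langle x_j\TPsi,p_j\TPsi\rangle,\nonumber\\
\Mm(t)&=\sum_{j=1}^3\langle x_j\TPsi,\omega x_j\TPsi\rangle+\frac{\kappa}{2}\iint\max(|x|,|y|)\,\rho(x)\rho(y)\,\dd x\,\dd y .\label{eq:M}
\end{align}

\begin{theorem}[{\bf Blow-up for negative energy}]\label{th:blowup}
Let $\TPhi\in X$ be spherically symmetric or, more generally, such that $\rho(t)$ is radial for $0\leq t<T$. Then
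\begin{equation}\label{eq:main}
0\leq\Mm(t)\leq\Mm(0)+\big(2a(0)+8\kappa\Nn(\TPhi)^2\big)\,t+\En(\TPhi)\,t^2\qquad\text{for }0\leq t<T .
\end{equation}
If $\En(\TPhi)<0$, then $T$ is at most the positive root of the right-hand side, and
\[
\lim_{t\to T-}\|\psi_k(t)\|_{H^{1/2}}=\infty\qquad\text{for some }k\in\{1,\dots,N\}.
\]
\end{theorem}

\begin{remarks*}
1) For $\TPhi\in C_c^\infty$, the blow-up assertion is Theorem 3 of \cite{FL}. The orbitals need not be orthonormal, and $m=0$ is allowed.

2) The symmetry hypothesis calls for a comment. The statement in \cite{FL} mentions only that the \emph{initial} density is radial. The proof there applies Newton's theorem at every time, and refers for this to the notion of spherical symmetry recalled above. We have made that hypothesis explicit, because a radial density does not by itself stay radial. For example, let $N=1$ and $\phi=e^{i\xi\cdot x}f$, with $\xi\neq0$ and $0\neq f\in C_c^\infty$ radial. Since $v$ is odd and $\xi\cdot v(\eta+\xi)>\xi\cdot v(\eta)$ for almost every $\eta$,
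\[
\frac{\dd}{\dd t}\Big|_{t=0}\int\xi\cdot x\,\rho\,\dd x=\int\xi\cdot v(\eta+\xi)\,|\hat f(\eta)|^2\,\dd\eta>0 .
\]
Data whose density loses its symmetry are covered neither by the proof in \cite{FL} nor by ours. They belong to the non-radial blow-up problem, which is stated as open in \cite{LeLe} and, to our knowledge, remains so.
\end{remarks*}

The second result on blow-up in \cite{FL} says that a collapsing star gathers at least a Chandrasekhar mass at its center. To define the constant, recall the inequalities
\begin{equation}\label{eq:LT}
D(\rho)\leq C_0\Big(\int\rho\Big)^{2/3}\int\rho^{4/3},\qquad
K_0\int|\TPsi|^{8/3}\leq\langle\TPsi,|p|\TPsi\rangle .
\end{equation}
The first holds for all $\rho\geq0$, by the Hardy-Littlewood-Sobolev and H\"older inequalities. The second is due to Daubechies \cite{Daubechies} and holds for orthonormal orbitals. Both constants are universal and, as in \cite{FL}, we put $\kapcr=2K_0/C_0$.

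\begin{theorem}[{\bf Mass concentration}]\label{th:mass}
Let $\TPsi(t)$, $0\leq t<T$, be a family in $H^{1/2}$ with radial densities, constant particle number, and $\En(\TPsi(t))$ bounded above. Suppose that $\|\TPsi(t)\|_{H^{1/2}}\to\infty$ as $t\to T-$. Then, for every $R>0$,
\[
\liminf_{t\to T-}\int_{|x|<R}\rho(t,x)\,\dd x\geq\frac{4}{\pi\kappa}.
\]
If the orbitals are orthonormal, this lower limit is also at least $(\kapcr/\kappa)^{3/2}$.
\end{theorem}

\begin{remark*}
The theorem applies to spherically symmetric blow-up solutions of \eqref{eq:H}. It also applies to those of the Hartree-Fock equations, whose conserved energy is $\En$ plus a nonnegative exchange term. It thus recovers Theorem 4 of \cite{FL}, which is proved there, for orthonormal orbitals, by rescaling and compactness. See \cite{LeLe} for concentration without symmetry.
\end{remark*}

\section{Proof of Main Results}

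The heart of the paper is Subsection \ref{sec:blowup}, which proves \eqref{eq:main} and hence collapse in finite time. Subsection \ref{sec:orbital} only adds that the divergence of the $H^{1/2}$-norm is seen in one fixed orbital.

\subsection{Proof of Theorem \ref{th:lwp}}
Let $f,g\in H^{1/2}$ and $U=|x|^{-1}\ast(\overline f\cdot g)$. By Kato's inequality, the Hardy-Littlewood-Sobolev inequality and the embedding $H^{1/2}\subset L^3$,
\[
\|U\|_{L^\infty}+\|\nabla U\|_{L^3}\leq C\|f\|_{H^{1/2}}\|g\|_{H^{1/2}} .
\]
Since $H^1\subset L^6$, multiplication by $U$ obeys a bound of the same form on $L^2$ and $H^1$, hence on $X$ and, by interpolation, on $H^{1/2}$. The nonlinearity is therefore Lipschitz on bounded subsets of $H^{1/2}$. The contraction principle gives existence, uniqueness and the blow-up alternative.

The group $e^{-it\omega}$ is strongly continuous on $X$, because $x_je^{-it\omega}=e^{-it\omega}(x_j+tv_j)$. Regard $V(t)$ as a given norm-continuous family of bounded operators on $X$ and on $L^2$. The linear equation \eqref{eq:H} then has a unique mild solution in each of these spaces, so $\TPsi\in C^0([0,T);X)$. Now \eqref{eq:reg} follows from \eqref{eq:H} and from its product with $x_j$, which reads
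\begin{equation}\label{eq:x}
\partial_t(x_j\TPsi)=-i(\omega+V)x_j\TPsi+v_j\TPsi .
\end{equation}
The scalar products are conserved because $\omega+V$ is symmetric, and $\frac{\dd}{\dd t}\En=2\re\langle(\omega+V)\TPsi,\partial_t\TPsi\rangle=0$. Finally, if $\TPhi$ is spherically symmetric, then $\TPsi(t,Rx)$ and $U_R\TPsi(t,x)$ solve \eqref{eq:H} with the same data. They coincide, so $\rho(t)$ is radial. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:blowup}}\label{sec:blowup}
We abbreviate $\Nn=\Nn(\TPhi)$ and $\En=\En(\TPhi)$. All differentiations below are justified by \eqref{eq:reg}.

\subsubsection*{Step 1: The dilation inequality}
This step is taken from \cite{FLboson,FL}. By Hardy's inequality, $\nabla V$ is bounded. In $H^{-1}$ we have
\[
\partial_t(p_j\TPsi)=-i(\omega+V)p_j\TPsi-(\partial_jV)\TPsi .
\]
When this is paired with \eqref{eq:x}, the terms containing $\omega+V$ cancel, and
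\[
\dot a=\Big\langle\TPsi,\frac{p^2}{\omega}\TPsi\Big\rangle-\kappa\iint\frac{x\cdot(x-y)}{|x-y|^3}\,\rho(x)\rho(y)\,\dd x\,\dd y .
\]
The double integral converges absolutely by Hardy's inequality, and symmetrizing in $x$ and $y$ shows that it equals $\frac12D(\rho)$. Since $p^2/\omega\leq\omega$, we obtain
\begin{equation}\label{eq:a}
\dot a\leq\En .
\end{equation}

\subsubsection*{Step 2: The derivative of $\Mm$}
Put $W(x)=\kappa\int\max(|x|,|z|)\rho(z)\,\dd z$. This function is Lipschitz, so $W\TPsi\in H^1$ by \eqref{eq:reg}. As the kernel $\max(|x|,|y|)$ is symmetric, the second term of \eqref{eq:M} has derivative $\int W\partial_t\rho=-2\im\langle\omega\TPsi,W\TPsi\rangle$. We differentiate the first term using \eqref{eq:x} and $\omega v_j=p_j$. This gives
\[
\dot\Mm=2a+2\sum_{j=1}^3\im\langle\omega x_j\TPsi,Vx_j\TPsi\rangle-2\im\langle\omega\TPsi,W\TPsi\rangle .
\]
Writing each of these imaginary parts as a double integral (Lemma \ref{lem:kernel} in Appendix A), we arrive at
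\begin{equation}\label{eq:Mdot}
\dot\Mm=2a+\iint\nu(x-y)\,G(x,y)\,\im\big(\overline{\TPsi(x)}\cdot\TPsi(y)\big)\,\dd x\,\dd y ,
\end{equation}
where $\nu$ is even, $0\leq\nu(z)\leq\pi^{-2}|z|^{-4}$, and
\[
G(x,y)=x\cdot y\,\big(V(x)-V(y)\big)-\big(W(x)-W(y)\big).
\]

\subsubsection*{Step 3: The cancellation}
Let $\mu(r)=\int_{|z|<r}\rho\leq\Nn$. By Newton's theorem and the definition of $W$, the radial derivatives of $V$ and $W$ are $V'(r)=\kappa\mu(r)/r^2$ and $W'(r)=\kappa\mu(r)$. Hence, for $0<|y|\leq|x|$,
\[
G(x,y)=\kappa\int_{|y|}^{|x|}(x\cdot y-r^2)\,\frac{\mu(r)}{r^2}\,\dd r .
\]
The number $x\cdot y-r^2$ lies between $x\cdot(y-x)$ and $y\cdot(x-y)$, so its modulus is at most $|x||x-y|$. Consequently,
\begin{equation}\label{eq:Gbound}
|G(x,y)|\leq\kappa\Nn\,|x||x-y|\Big(\frac1{|y|}-\frac1{|x|}\Big)\leq\kappa\Nn\,\frac{|x-y|^2}{|y|}.
\end{equation}
Thus $G$ vanishes to second order on the diagonal, while each of its two terms vanishes only to first order. This gain allows us to take absolute values in \eqref{eq:Mdot}.

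The integrand in \eqref{eq:Mdot} is symmetric in $x$ and $y$, so the integral is twice its part over $|y|\leq|x|$. Recall that $(2\pi^2)^{-1}|x-y|^{-2}$ is the kernel of $|p|^{-1}$ \cite[Theorem 5.9]{LL}, and that Hardy's inequality says $\|\,|x|^{-1}|p|^{-1}g\|\leq2\|g\|$. With $g=|\TPsi|$, we find
\begin{equation}\label{eq:Mbound}
|\dot\Mm-2a|\leq\frac{2\kappa\Nn}{\pi^2}\iint\frac{g(x)g(y)}{|y|\,|x-y|^2}\,\dd x\,\dd y
=4\kappa\Nn\,\big\langle g,|x|^{-1}|p|^{-1}g\big\rangle\leq8\kappa\Nn^2 .
\end{equation}

\subsubsection*{Step 4: Conclusion}
Both terms of $\Mm$ are nonnegative, so integrating \eqref{eq:a} and \eqref{eq:Mbound} gives \eqref{eq:main}. If $\En<0$, the right-hand side of \eqref{eq:main} is negative beyond its positive root, and $T$ cannot exceed this root. By Theorem \ref{th:lwp}, $\|\TPsi(t)\|_{H^{1/2}}\to\infty$ as $t\to T-$. The passage to a fixed orbital is made in Subsection \ref{sec:orbital}. \hfill$\blacksquare$

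\subsection{Proof of Theorem \ref{th:mass}}
Let $E$ be an upper bound for the energy, and put $\Kk=\langle\TPsi,|p|\TPsi\rangle$, so that $\Kk\to\infty$. Let $\rho_R$ be the restriction of $\rho$ to $\{|x|<R\}$, and let $\mu=\int\rho_R$. By Newton's theorem, $D(\rho)\leq D(\rho_R)+\Nn^2/R$. Therefore
\[
\Kk\leq E+\frac{\kappa\Nn^2}{2R}+\frac{\kappa}{2}D(\rho_R),\qquad\text{and so}\qquad
\liminf_{t\to T-}\frac{\kappa D(\rho_R)}{2\Kk}\geq1 .
\]
Kato's inequality gives $D(\rho_R)\leq\frac{\pi}{2}\mu\Kk$, which proves the first claim. For orthonormal orbitals, \eqref{eq:LT} gives $D(\rho_R)\leq2\kapcr^{-1}\mu^{2/3}\Kk$, which proves the second. \hfill$\blacksquare$

\subsection{Blow-Up of a Fixed Orbital}\label{sec:orbital}
In \cite{FL}, the divergence of a single orbital is stated as part of the blow-up alternative. The contraction argument gives only the divergence of $\sum_k\|\psi_k\|_{H^{1/2}}^2$, so we supply the missing step. We use the observation of Lenzmann and Lewin \cite{LeLe} that localized masses converge at the blow-up time.

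Let $\chi\in C_c^\infty$ be real. In Fourier space, the kernel of $[\omega,\chi]$ is bounded by $|\xi-\eta|\,|\hat\chi(\xi-\eta)|$, so $[\omega,\chi]$ is bounded by Young's inequality. Hence $\int\chi|\psi_k|^2$ has a bounded time derivative, and it converges as $t\to T-$, since $T<\infty$.

Choose such functions $0\leq\chi_n\leq1$, equal to $1$ near the origin and supported in $\{|x|<1/n\}$. Denote the corresponding limits by $\ell_{k,n}$. By the first claim of Theorem \ref{th:mass}, $\sum_k\ell_{k,n}\geq4/(\pi\kappa)$ for every $n$. So there is an index $k$ with $\ell_{k,n}\geq4/(\pi\kappa N)$ for infinitely many $n$. Since $n\chi_n\leq|x|^{-1}$, Kato's inequality gives
\[
\liminf_{t\to T-}\frac{\pi}{2}\langle\psi_k,|p|\psi_k\rangle\geq\sup_n\,n\,\ell_{k,n}=\infty .
\]
This is the last assertion of Theorem \ref{th:blowup}. \hfill$\blacksquare$

\appendix

\section{Integral Formula for the Kinetic Energy}

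The classical formula \cite[Theorem 7.12]{LL} states, after polarization, that
\begin{equation}\label{eq:kernel}
\langle u,(\omega-m)w\rangle=\frac12\iint\nu(x-y)\,\overline{\big(u(x)-u(y)\big)}\cdot\big(w(x)-w(y)\big)\,\dd x\,\dd y
\end{equation}
for $u,w\in H^{1/2}$, with an absolutely convergent integral. Here $\nu(z)=\pi^{-2}|z|^{-4}$ if $m=0$, and $\nu(z)=m^2K_2(m|z|)/(2\pi^2|z|^2)$ if $m>0$. The Bessel function $K_2$ satisfies $0<s^2K_2(s)\leq2$, so in both cases $0\leq\nu(z)\leq\pi^{-2}|z|^{-4}$.

\begin{lemma}\label{lem:kernel}
If $f$ is real-valued and $u,fu\in H^1$, then
\[
2\im\langle\omega u,fu\rangle=\iint\nu(x-y)\,\big(f(x)-f(y)\big)\,\im\big(\overline{u(x)}\cdot u(y)\big)\,\dd x\,\dd y ,
\]
and the integral converges absolutely.
\end{lemma}

\noindent{\em Proof.} Put $w=fu$ in \eqref{eq:kernel} and take imaginary parts. The terms $m\langle u,fu\rangle$, $f(x)|u(x)|^2$ and $f(y)|u(y)|^2$ are real. The two cross terms contribute $(f(x)-f(y))\im(\overline{u(x)}\cdot u(y))$. \hfill$\blacksquare$

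\begin{thebibliography}{99}

\bibitem{Calderon}
A.~P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem{Chandrasekhar}
S.~Chandrasekhar, \emph{The maximum mass of ideal white dwarfs}, Astrophys. J. \textbf{74} (1931), 81--82.

\bibitem{CHKL}
Y.~Cho, G.~Hwang, S.~Kwon and S.~Lee, \emph{On finite time blowup for the mass-critical Hartree equations}, arXiv:1208.2302.

\bibitem{Daubechies}
I.~Daubechies, \emph{An uncertainty principle for fermions with generalized kinetic energy}, Comm. Math. Phys. \textbf{90} (1983), 511--520.

\bibitem{FLboson}
J.~Fr\"ohlich and E.~Lenzmann, \emph{Blowup for nonlinear wave equations describing boson stars}, Comm. Pure Appl. Math. \textbf{60} (2007), 1691--1705; arXiv:math-ph/0511003.

\bibitem{FL}
J.~Fr\"ohlich and E.~Lenzmann, \emph{Dynamical collapse of white dwarfs in Hartree- and Hartree-Fock theory}, Comm. Math. Phys. \textbf{274} (2007), 737--750; arXiv:math-ph/0608020.

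\bibitem{Glassey}
R.~T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. \textbf{18} (1977), 1794--1797.

\bibitem{GS}
R.~T. Glassey and J.~Schaeffer, \emph{On symmetric solutions of the relativistic Vlasov-Poisson system}, Comm. Math. Phys. \textbf{101} (1985), 459--473.

\bibitem{HLLS}
C.~Hainzl, E.~Lenzmann, M.~Lewin and B.~Schlein, \emph{On blowup for time-dependent generalized Hartree-Fock equations}, Ann. Henri Poincar\'e \textbf{11} (2010); arXiv:0909.3043.

\bibitem{HS}
C.~Hainzl and B.~Schlein, \emph{Stellar collapse in the time dependent Hartree-Fock approximation}, Comm. Math. Phys. \textbf{287} (2009); arXiv:0803.3571.

\bibitem{Herbst}
I.~W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977), 285--294.

\bibitem{Lenzmann}
E.~Lenzmann, \emph{Well-posedness for semi-relativistic Hartree equations of critical type}, Math. Phys. Anal. Geom. \textbf{10} (2007), 43--64.

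\bibitem{LeLe}
E.~Lenzmann and M.~Lewin, \emph{On singularity formation for the $L^2$-critical Boson star equation}, Nonlinearity \textbf{24} (2011); arXiv:1103.3140.

\bibitem{LL}
E.~H. Lieb and M.~Loss, \emph{Analysis}, second ed., Graduate Studies in Mathematics, vol.~14, American Mathematical Society, 2001.

\bibitem{Stein}
E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
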